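\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\bibpunct{(}{)}{;}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Zs}{Z^\star}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Is}{I_\star}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of the Exponential Error Rate of Semidefinite
Programming for Node-Sparse Network Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two weighted networks that share a low-rank mean and differ only on
edges touching a few nodes. Yan and Levin (2025) state that a semidefinite
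program locates these nodes with an error exponentially small in the
signal-to-noise ratio. We give a short, self-contained proof, based on an exact
decomposition of each feasible matrix in terms of its row sums. The proof needs
no Grothendieck inequality, dual certificate, entrywise perturbation bound or
coupling, and several of the original hypotheses drop out. The original proof
also uses a row-sum bound on the noise variances that does not follow from its
stated assumptions. We prove the claimed rate under that bound, show that no
estimator can guarantee the rate without it, and find the extra error term that
then appears.
\end{abstract}

\section{Introduction}\label{sec:intro}

When networks on the same nodes are recorded under two conditions, one often
wants to know which nodes account for the change. \citet{YL25} study this
question in the model
\begin{equation}\label{eq:model}
Y^{(0)}=M^\star+W^{(0)}
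\quad\text{and}\quad
Y^{(1)}=M^\star+B^\star+W^{(1)} .
\end{equation}
Here $M^\star$ has low rank, $W^{(0)}$ and $W^{(1)}$ are noise, and $B^\star$
vanishes outside a few rows and the matching columns. They estimate $M^\star$
spectrally from $Y^{(0)}$, subtract the estimate from $Y^{(1)}$, and pass the
squared residuals to a semidefinite program (SDP). Their main theorem on this
procedure, stated in their Section~4.2 and proved in their Appendices~C and~D,
says that the error decays exponentially in the signal-to-noise ratio. That
theorem is our subject. We do not revisit the minimax lower bounds, the
truncated SDP or the debiased estimator of $M^\star$, which also enter their
informal summary of results.

The SDP comes from community detection. \citet{HWX16a,HWX16b} proved exact
recovery for it with a dual certificate, under a condition that compares row
sums of the data with the operator norm of the noise. For related programs,
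\citet{GV16} derived polynomial error rates from Grothendieck's inequality.
\citet{FC19} obtained exponential rates by adding a tangent-space decomposition
and a bound on sums of order statistics. Sharp exponents in block models have
since been found by primal--dual arguments \citep{FC20,GFL26}. These works do
not cover Equation~\eqref{eq:model}, and the only earlier proof we know for
this model is that of \citet{YL25}. It follows \citet{FC19}, controls the
spectral error in four different norms, and handles unequal signal sizes by a
coupling that requires a unimodal noise density.

Our contributions are as follows.
\begin{enumerate}
\item In Section~\ref{sec:init}, we give the one fact about the spectral step
that we need, a row-wise bound. It holds for any condition number.
\item In Section~\ref{sec:single}, we obtain the exponential rate from one
algebraic identity and one union bound. The same proof covers unequal signal
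sizes, with no assumption on the noise density.
\item In Section~\ref{sec:necessity}, we show that the theorem is false as
printed. It needs a row-sum condition, which the original proof uses and which
we state as Equation~\eqref{eq:rowsum}.
\end{enumerate}
Beyond elementary linear algebra, we use only the three general-purpose
inequalities quoted in Appendix~\ref{app:tools}.

\paragraph{Notation}
For a matrix $X$, we write $\|X\|$ for the operator norm, $\|X\|_{2,\infty}$
for the largest Euclidean norm of a row, and $\|X\|_1=\sum_{i,j}|X_{ij}|$. The
symbol $\circ$ denotes the entrywise product, $e_i$ is a standard basis vector,
$\one$ is the all-ones vector, and $J=\one\one^\top$. A constant $C_0\ge1$ is
fixed throughout. All other constants, including those in $O(\cdot)$, are
positive and depend only on $C_0$. Unnumbered constants $c$ and $C$ may differ
between occurrences.

\section{Setup}\label{sec:setup}

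All matrices in Equation~\eqref{eq:model} are symmetric and $n\times n$. The
matrix $M^\star$ has rank $r\ge1$, the columns of $U^\star\in\R^{n\times r}$
are an orthonormal basis of its range, and $\lambda$ is the smallest modulus of
its nonzero eigenvalues. Its coherence is
$\mu=(n/r)\|U^\star\|_{2,\infty}^2\ge1$.

\begin{assumption}[Noise]\label{as:noise}
The entries of $W^{(0)}$ and $W^{(1)}$ on and above the diagonal are mutually
independent and centered. Each has variance at most $\sigma^2$ and absolute
value at most $L$, where
\begin{equation}\label{eq:L}
\sigma\le L\le C_0\sigma\sqrt{\frac{n}{\mu\log n}} .
\end{equation}
\end{assumption}

\begin{assumption}[Near-homoscedasticity]\label{as:hom}
Let $\Sigma$ be the matrix of variances of the entries of $W^{(1)}$. For some
$\sigma_0$, the matrix $D=\Sigma-\sigma_0^2J$ satisfies
$\|D\|\le C_0\sigma^2\sqrt n$.
\end{assumption}

\begin{assumption}[Node-sparsity]\label{as:B}
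There are a number $\beta>0$ and a set $\Is\subset[n]$ of size $1\le m<n/3$,
with complement $S$, such that $B^\star_{ij}=0$ on $S\times S$ and
$|B^\star_{ij}|\ge\beta$ on $\Is\times S$.
\end{assumption}

Let $K=n-m$, let $\eta$ and $\nu$ be the indicator vectors of $\Is$ and $S$,
and put $\Zs=\nu\nu^\top$. The row-sum condition mentioned above is
\begin{equation}\label{eq:rowsum}
\|D\nu\|_\infty
=\max_{i}\Big|\sum_{j\in S}(\Sigma_{ij}-\sigma_0^2)\Big|
\le C_0\sigma^2\sqrt n .
\end{equation}
It holds trivially for homoscedastic noise. \citet[Appendix~D.4]{YL25} invoke
it as a consequence of Assumption~\ref{as:hom}, but that assumption allows a
row sum of order $\sigma^2n$.

Let $M^{(0)}$ be the spectral truncation of $Y^{(0)}$ to its $r$ eigenvalues of
largest modulus. Write $\Delta=M^{(0)}-M^\star$ and $\Yt=Y^{(1)}-M^{(0)}$. The
estimator $\Zh$ is any solution of
\begin{equation}\label{eq:sdp}
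\min_Z\ \langle\Yt\circ\Yt,Z\rangle
\quad\text{subject to}\quad
Z\succeq0,\quad Z_{ii}\le1,\quad Z_{ij}\ge0,\quad
\tr Z=K,\quad \one^\top Z\one=K^2 .
\end{equation}
The signal per row and the signal-to-noise ratio are
\begin{equation}\label{eq:snr}
\theta=n\beta^2
\quad\text{and}\quad
s=\frac{n\beta^4}{\sigma^2L^2},
\qquad\text{so that}\qquad
\sigma^2\sqrt n\le\sigma L\sqrt n=\frac{\theta}{\sqrt s}.
\end{equation}

\begin{remark}
\citet{YL25} first discard nodes of high coherence, and then state their
theorem under the convention that no node is discarded. We adopt the same
convention, under which their $\tilde\mu$ is our $\mu$. Our proof conditions on
$Y^{(0)}$ and bounds $\Delta$ row by row. It therefore also applies to any
retained set that is determined by $Y^{(0)}$, contains $\Is$, and has more than
$\max\{n/2,3m\}$ nodes. The coherence in Equation~\eqref{eq:hyp} is then
computed over that set only.
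\end{remark}

\section{Spectral Initialization}\label{sec:init}

The following is the row-wise bound of \citet[Section~3]{YL25}, without its
dependence on the condition number of $M^\star$.

\begin{theorem}\label{thm:row}
There is a constant $C_1$ such that, if Assumption~\ref{as:noise} holds and
$\lambda\ge C_1\sigma\sqrt{n\log n}$, then with probability $1-O(n^{-6})$,
\[
\|\Delta e_i\|_2\le
C\sigma\big(\sqrt n\,\|U^\star_{i,\cdot}\|_2+\sqrt{r\log n}\big)
\quad\text{for all }i\in[n].
\]
\end{theorem}

The proof, in Appendix~\ref{app:row}, uses the leave-one-out method of
\citet{AFWZ20} and \citet[Chapter~4]{CCFM21}. We apply it to spectral
projectors, so that eigenvectors never have to be aligned.

\section{\texorpdfstring{Recovery of the Support of $B^\star$}
{Recovery of the Support of B*}}\label{sec:recovery}

\subsection{The SDP with a Single Observation}\label{sec:single}

We measure the error of a feasible matrix by the error in its normalized row
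sums.

\begin{lemma}\label{lem:key}
Let $m<n/3$ and let $Z$ be feasible in Equation~\eqref{eq:sdp}. Put
$d=Z\one/K-\nu$ and $t=\|d\|_1$. Then $\|d\|_\infty\le1$ and
\begin{equation}\label{eq:key}
Z-\Zs=\nu d^\top+d\nu^\top+Q,
\qquad\text{where } Q\succeq0\text{ and }\tr Q=t .
\end{equation}
Moreover,
\begin{equation}\label{eq:compare}
\eta^\top Z\nu\ge\frac{nt}{9}
\qquad\text{and}\qquad
\|Z-\Zs\|_1\le2Kt\le\frac89\,n^2 .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:key}. Splitting the error into a rank-two
part and a positive semidefinite part follows \citet{FC19}, whose method
conjugates $Z$ by the orthogonal projector $I_n-\nu\nu^\top/K$. We use the
oblique projector $I_n-\nu\one^\top/K$, which matches the last constraint in
Equation~\eqref{eq:sdp}. This makes the $\ell_1$ norm of $d$ and the trace of
$Q$ the same number. Equivalently, if $Z$ is the Gram matrix of vectors $v_i$,
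then $Q$ is the Gram matrix of the vectors $v_i-\nu_iu$, where
$u=K^{-1}\sum_jv_j$. Comparing Gram vectors with one common direction is also
the starting point of \citet{GZ22} in phase synchronization.

By Equation~\eqref{eq:compare}, moving from $\Zs$ to $Z$ increases the
noiseless objective by at least a constant multiple of $\theta t$. By
Equation~\eqref{eq:key}, a noise matrix $N$ can offset this by at most
$\|N\|t+2|d^\top N\nu|$. The first of these terms is controlled by a standard
norm bound, and the next lemma controls the second.

\begin{lemma}\label{lem:union}
Assume Equation~\eqref{eq:L}. Let $N$ be symmetric, with independent centered
entries on and above the diagonal satisfying $|N_{ij}|\le3L^2$ and
$\E N_{ij}^2\le9\sigma^2L^2$. There is a constant $C_2\ge1$ such that, if
$s\ge C_2$, then with probability $1-O(n^{-6})$,
\begin{equation}\label{eq:union}
|d^\top N\nu|\le\frac{\theta}{80}\|d\|_1
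\end{equation}
for all $d\in[-1,1]^n$ with $\|d\|_1\ge2ne^{-s/(2C_2)}$. If $s\ge C_2\log n$,
the lower bound on $\|d\|_1$ can be omitted.
\end{lemma}

The proof, in Appendix~\ref{app:union}, is the union bound over signed subsets
that underlies the order-statistics argument of \citet{FC19}. We use it for a
single subset size chosen in advance, so no preliminary estimate of the error
is needed. The two lemmas give the main theorem, which is proved in
Appendix~\ref{app:main}.

\begin{theorem}\label{thm:main}
There is a constant $c_1$ with the following property. Suppose that
Assumptions~\ref{as:noise}--\ref{as:B} hold and that
\begin{equation}\label{eq:hyp}
\lambda\ge C_1\sigma\sqrt{n\log n}
\quad\text{and}\quad
\mu r^{3/2}\le c_1n\beta^2/\sigma^2 .
\end{equation}
Then with probability $1-O(n^{-6})$, every solution $\Zh$ of
Equation~\eqref{eq:sdp} satisfies the following.
\begin{enumerate}
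\item[(a)] If Equation~\eqref{eq:rowsum} holds, then
\[
\|\Zh-\Zs\|_1\le n^2\exp\Big\{-\frac{c\,n\beta^4}{\sigma^2L^2}\Big\}.
\]
If in addition $s\ge C\log n$, then $\Zh=\Zs$.
\item[(b)] Whether or not Equation~\eqref{eq:rowsum} holds,
\[
\|\Zh-\Zs\|_1\le
\max\Big\{n^2\exp\Big\{-\frac{c\,n\beta^4}{\sigma^2L^2}\Big\},\
\frac{Cn\sigma^4}{\beta^4}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part~(a) has the rate and the failure probability claimed by \citet{YL25}, over
their whole range of $L$, $\mu$, $r$ and $m$. It covers both their theorem,
where $|B^\star_{ij}|=\beta$ on $\Is\times S$ and $B^\star_{ij}=0$ on
$\Is\times\Is$, and their corollary for unequal signal sizes. We do not need
their hypothesis that $\beta\le L$, or that either $m=o(n)$ or
$\beta=\Omega(\sigma^{1/2}L^{1/2}n^{-1/4})$. Nor do we need a bounded condition
number, a symmetric noise distribution or a unimodal noise density.
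\end{remark}

\subsection{Necessity of a Row-Sum Condition}\label{sec:necessity}

\citet[Section~4.1]{YL25} point out that a row with extra variance can be
indistinguishable from a row with signal. Assumption~\ref{as:hom} still permits
about $\sigma^4/\beta^4$ such rows, which leads to the following lower bound.

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, let $n^{-1/4}\le\beta\le1$, and let
$1\le m\le\beta^{-4}$ with $m<n/3$. For every estimator $\Zh$ based on
$(Y^{(0)},Y^{(1)})$, there is an instance satisfying
Assumptions~\ref{as:noise}--\ref{as:B} and Equation~\eqref{eq:hyp}, with
$\sigma^2=L=2$, on which $\|\Zh-\Zs\|_1\ge mn$ with probability at least $1/2$.
\end{theorem}

The instances, given in Appendix~\ref{app:lower}, also meet the remaining
printed hypotheses of the theorem of \citet{YL25}. For $m=\beta=1$, that
theorem would give an error of at most $n^2e^{-cn}<n$, so it cannot hold as
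printed. Taking $m=\lfloor\beta^{-4}\rfloor$ shows that the second term in
Theorem~\ref{thm:main}(b) is of the right order in the worst case.

\subsection{The SDP with Two Observations}

\begin{corollary}\label{cor:two}
Suppose that we observe two independent treatment networks with the same
$B^\star$, each with noise as in Assumption~\ref{as:noise}. Let $\Yt_1$ and
$\Yt_2$ be their residuals, and use the cost matrix $\Yt_1\circ\Yt_2$ in
Equation~\eqref{eq:sdp}. Then the conclusions of Theorem~\ref{thm:main}(a) hold
without Assumption~\ref{as:hom} or Equation~\eqref{eq:rowsum}.
\end{corollary}

The proof is in Appendix~\ref{app:two}. This recovers the bound of
\citet[Section~4.3]{YL25} when $L\asymp\sigma$. For $L\gg\sigma$ they state an
exponent that can be larger, and we do not claim it.

\section{Discussion}

Three observations shorten the proof. First, Equation~\eqref{eq:key} expresses
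the signal, the noise and the loss through one number $t$. Second, a union
bound at a single scale covers every larger value of $t$, which removes the
Grothendieck step. Third, clipping $B^\star-\Delta$ in the analysis gives one
noise matrix with bounded entries and one remainder that is bounded pointwise.
This removes the coupling argument, along with the entrywise, operator and
Frobenius bounds on $\Delta$. We have not tried to optimize the constant in the
exponent.

\appendix

\section{Proof of Theorem~\ref{thm:row}}\label{app:row}

\begin{proof}
Abbreviate $Y^{(0)},M^\star,W^{(0)}$ to $Y,M,W$. Put
$P^\star=U^\star U^{\star\top}$, $w_i=We_i$,
$a_i=\|P^\star e_i\|_2=\|U^\star_{i,\cdot}\|_2$ and
$a=\max_ia_i=\sqrt{\mu r/n}$. Let $W_{-i}$ be $W$ with row and column $i$ set
to zero, and let $Y_{-i}=M+W_{-i}$. Let $P$ and $P_i$ be the projectors onto
the $r$ leading eigenvectors of $Y$ and $Y_{-i}$, with ties broken by a fixed
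rule. Define $\xi=\max_i\|P_iw_i\|_2$.

The projector $P_i$ is independent of $w_i$. Also
$P_iw_i=\sum_jW_{ji}P_ie_j$ and $\sum_j\|P_ie_j\|_2^2=r$. By
Lemmas~\ref{lem:norm} and~\ref{lem:bernstein} and Equation~\eqref{eq:L}, for
$C_1$ large, we have with probability $1-O(n^{-6})$ that
\begin{equation}\label{eq:event}
\|W\|\le C\sigma\sqrt n\le\frac\lambda4
\quad\text{and}\quad
\xi\le C\sigma\sqrt{r\log n}+CL(\log n)\max_{i,j}\|P_ie_j\|_2 .
\end{equation}
We work on this event. Since $\|W_{-i}\|\le\|W\|$, Weyl's inequality shows that
$Y$ and each $Y_{-i}$ have $r$ eigenvalues of modulus at least $3\lambda/4$,
while their other eigenvalues have modulus at most $\|W\|\le\lambda/4$.

\paragraph{Step 1: Comparing the projectors.}
Let $R$ be the pseudoinverse of $P_iY_{-i}$, so that $RY_{-i}=P_i$ and
$\|R\|\le4/(3\lambda)$. Since $Y_{-i}e_i=Me_i=MP^\star e_i$,
\[
P_ie_i=RMP^\star e_i=(P_i-RW_{-i})P^\star e_i,
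\qquad\text{and hence}\qquad
\|P_ie_i\|_2\le2a_i .
\]
Now $Y-Y_{-i}=e_iw_i^\top+(w_i-W_{ii}e_i)e_i^\top$, so Lemma~\ref{lem:dk} gives
\begin{equation}\label{eq:PPi}
\|P-P_i\|\le\frac2\lambda\big(\xi+2\|W\|a_i\big)\le\frac{2\xi}{\lambda}+a_i .
\end{equation}

\paragraph{Step 2: Bounding $\xi$.}
By Step~1,
\[
\|P_ie_j\|_2\le\|P_je_j\|_2+\|P_j-P\|+\|P-P_i\|\le4a+4\xi/\lambda .
\]
Equation~\eqref{eq:L} gives $La\log n\le C_0\sigma\sqrt{r\log n}$ and
$L\log n\le C_0\lambda/C_1$. Equation~\eqref{eq:event} therefore yields
$\xi\le C\sigma\sqrt{r\log n}+C\xi/C_1$. For $C_1$ large, it follows that
$\xi\le C\sigma\sqrt{r\log n}$.

\paragraph{Step 3: Bounding a row.}
We have $\Delta=PY-M=PW-(I_n-P)MP^\star$, and
$\|(I_n-P)M\|\le\|(I_n-P)Y\|+\|W\|\le2\|W\|$. By Equation~\eqref{eq:PPi},
\[
\|\Delta e_i\|_2
\le\|P_iw_i\|_2+\|P-P_i\|\,\|W\|+2\|W\|a_i
\le\tfrac32\xi+3\|W\|a_i .
\]
Inserting the bounds on $\xi$ and $\|W\|$ finishes the proof.
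\end{proof}

\section{Proofs for the SDP}

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}

\begin{proof}
Let $x=Z\one/K$. Then $x_i\ge0$ and $\sum_ix_i=K$. By Cauchy--Schwarz,
$(e_i^\top Z\one)^2\le Z_{ii}\,\one^\top Z\one\le K^2$, so $x_i\le1$. Thus
$d=x-\nu$ has entries in $[0,1]$ on $\Is$ and in $[-1,0]$ on $S$, and they sum
to zero. In particular,
\[
\eta^\top d=\frac t2,\qquad \nu^\top d=-\frac t2,\qquad t\le2m .
\]
Put $T=I_n-\nu\one^\top/K$ and $Q=TZT^\top\succeq0$. Expanding,
\[
Q=Z-\nu x^\top-x\nu^\top+\nu\nu^\top=Z-\Zs-\nu d^\top-d\nu^\top .
\]
Since $\tr Z=\tr\Zs$, we get $\tr Q=-2\nu^\top d=t$. This proves
Equation~\eqref{eq:key}.

Since $T^\top\one=0$, we have $Q\one=0$. The vector $h=\eta-(m/n)\one$ has
$\|h\|_2^2=mK/n$, so
$-\eta^\top Q\nu=\eta^\top Q\eta=h^\top Qh\le mKt/n$. Hence
\[
\eta^\top Z\nu=\frac{Kt}{2}+\eta^\top Q\nu
\ge K\Big(\frac12-\frac mn\Big)t\ge\frac{nt}{9}.
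\]
Finally, the entries of $Z$ lie in $[0,1]$. The entries of $Z-\Zs$ are thus
nonpositive on $S\times S$ and nonnegative elsewhere, and they sum to zero.
Therefore
\[
\|Z-\Zs\|_1=-2\nu^\top(Z-\Zs)\nu=2Kt-2\nu^\top Q\nu
\le2Kt\le4Km\le\tfrac89n^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:union}}\label{app:union}

\begin{proof}
Fix $k\in[n]$ and $y\in\{0,\pm1\}^n$ with exactly $k$ nonzero entries. Then
$y^\top N\nu$ is a linear combination of at most $kn$ independent entries of
$N$, with coefficients in $[-2,2]$. Equations~\eqref{eq:L} and~\eqref{eq:snr}
give $\theta^2/(n\sigma^2L^2)=s$ and $\theta/L^2\ge\sqrt{s\log n}/C_0$. So by
Lemma~\ref{lem:bernstein}, for a constant $c_2$,
\[
\Pr\big(|y^\top N\nu|>k\theta/80\big)\le2e^{-kq},
\qquad\text{where } q=c_2\min\{s,\sqrt{s\log n}\}.
\]
There are at most $(2en/k)^k$ such vectors $y$, and they are the vertices of
the polytope $\{y:\|y\|_\infty\le1,\ \|y\|_1\le k\}$. This polytope contains
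$kd/\|d\|_1$ whenever $d\neq0$ and $k\|d\|_\infty\le\|d\|_1$. Hence
Equation~\eqref{eq:union} holds for all such $d$, except with probability
\[
p=2\big(2en\,e^{-q}/k\big)^k .
\]

Choose $C_2\ge1$ with $c_2\sqrt{C_2}\ge7$. If $s\ge C_2\log n$, then
$q\ge7\log n$. We take $k=1$, which covers every $d$ and gives $p=O(n^{-6})$.
If $C_2\le s<C_2\log n$, then $q\ge7s/C_2$. We take
$k=\lceil ne^{-s/(2C_2)}\rceil$. Then $\sqrt n\le k\le2ne^{-s/(2C_2)}$, so
every $d$ in the statement is covered, and
$p\le2(2e^{1-6s/C_2})^k\le2e^{-\sqrt n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
Let $s_0\ge6C_2$ be a large constant. If $s<s_0$, both error bounds follow from
Equation~\eqref{eq:compare} once $c\le s_0^{-1}\log(9/8)$. So assume $s\ge s_0$.

\paragraph{Step 1: Conditioning on $Y^{(0)}$.}
We have $r\log n\le r^{3/2}+\log^3n\le r^{3/2}+C\sqrt n$. By
Theorem~\ref{thm:row} and Equations~\eqref{eq:snr} and~\eqref{eq:hyp}, with
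probability $1-O(n^{-6})$,
\begin{equation}\label{eq:Delta}
\|\Delta\|_{2,\infty}^2\le C\sigma^2(\mu r+r\log n)
\le C(c_1+s^{-1/2})\,\theta .
\end{equation}
Condition on a value of $Y^{(0)}$ for which this holds, and write $W=W^{(1)}$.

\paragraph{Step 2: Splitting the cost.}
Let $A=B^\star-\Delta$, so that $\Yt=A+W$. Let $\bar A$ be $A$ with its entries
clipped to $[-L,L]$. Then $\Yt\circ\Yt=G+N+\Sigma$, where
\[
G=A\circ A+2(A-\bar A)\circ W
\quad\text{and}\quad
N=2\bar A\circ W+W\circ W-\Sigma .
\]
The entries of $N$ are centered, with $|N_{ij}|\le3L^2$ and
$\E N_{ij}^2\le\E[W_{ij}^2(2\bar A_{ij}+W_{ij})^2]\le9\sigma^2L^2$. With
probability $1-O(n^{-6})$, the conclusion of Lemma~\ref{lem:union} holds and,
by Lemma~\ref{lem:norm} and Assumption~\ref{as:hom},
\begin{equation}\label{eq:ND}
\|N\|+\|D\|\le C\big(\sigma L\sqrt n+L^2\sqrt{\log n}\big)
\le C\theta/\sqrt s .
\end{equation}
The rest of the proof is deterministic. Since $(|A_{ij}|-2L)^2\ge0$, we have
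\[
|2(A_{ij}-\bar A_{ij})W_{ij}|\le2L\max\{|A_{ij}|-L,0\}\le A_{ij}^2/2 ,
\]
and so $A_{ij}^2/2\le G_{ij}\le3A_{ij}^2/2$. Since also
$A_{ij}^2\ge(B^\star_{ij})^2/2-\Delta_{ij}^2$, we obtain
\begin{equation}\label{eq:G}
G_{ij}\le\tfrac32\Delta_{ij}^2\ \text{ on }S\times S,\qquad
G_{ij}\ge\tfrac14\beta^2-\tfrac12\Delta_{ij}^2\ \text{ on }\Is\times S,\qquad
G_{ij}\ge0\ \text{ on }\Is\times\Is .
\end{equation}

\paragraph{Step 3: The basic inequality.}
Apply Lemma~\ref{lem:key} to $\Zh$, and put $E=\Zh-\Zs$. By
Equation~\eqref{eq:key}, $|E_{ij}|\le|d_i|+|d_j|+(Q_{ii}+Q_{jj})/2$. Therefore
\[
\sum_{i,j}\Delta_{ij}^2|E_{ij}|
\le\|\Delta\|_{2,\infty}^2\sum_i\big(2|d_i|+Q_{ii}\big)
=3t\|\Delta\|_{2,\infty}^2 .
\]
The matrix $E$ is nonpositive on $S\times S$ and equals $\Zh\ge0$ elsewhere.
Equations~\eqref{eq:G} and~\eqref{eq:compare} now give
\[
\langle G,E\rangle
\ge\frac{\beta^2}{2}\,\eta^\top\Zh\nu-\frac32\sum_{i,j}\Delta_{ij}^2|E_{ij}|
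\ge\Big(\frac{\theta}{18}-\frac92\|\Delta\|_{2,\infty}^2\Big)t .
\]
Since $\Zs$ is feasible, $\Zh$ is optimal and $\langle J,E\rangle=0$, we have
$0\ge\langle G,E\rangle+\langle N+D,E\rangle$. Using Equation~\eqref{eq:key}
once more,
\[
0\ge\Big(\frac{\theta}{18}-\frac92\|\Delta\|_{2,\infty}^2-\|N\|-\|D\|\Big)t
-2|d^\top N\nu|-2|d^\top D\nu| .
\]
By Equations~\eqref{eq:Delta} and~\eqref{eq:ND}, the bracket is at least
$\theta/20$ when $c_1$ is small and $s_0$ is large. Thus
\begin{equation}\label{eq:basic}
\frac{\theta t}{40}\le|d^\top N\nu|+|d^\top D\nu| .
\end{equation}

\paragraph{Step 4: Bounding $t$.}
Suppose first that Equation~\eqref{eq:union} fails for our vector $d$. By
Lemma~\ref{lem:union}, this forces $s<C_2\log n$ and $t<2ne^{-s/(2C_2)}$. Since
$s\ge6C_2$,
\[
\|E\|_1\le2nt\le4n^2e^{-s/(2C_2)}\le n^2e^{-s/(4C_2)} .
\]
Suppose now that Equation~\eqref{eq:union} holds. Then
Equation~\eqref{eq:basic} gives $\theta t/80\le|d^\top D\nu|$. Under
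Equation~\eqref{eq:rowsum}, the right-hand side is at most
$C_0\theta t/\sqrt s$. For $s_0>(80C_0)^2$ this forces $t=0$, and so
$\Zh=\Zs$. This proves part~(a), including exact recovery when
$s\ge s_0\log n$.

Without Equation~\eqref{eq:rowsum}, we use $\|d\|_2^2\le t$ to get
$|d^\top D\nu|\le\sqrt t\,\|D\|\sqrt n\le C_0\sigma^2n\sqrt t$. Hence
$t\le(80C_0)^2\sigma^4/\beta^4$, and $\|E\|_1\le2nt$ proves part~(b).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:two}}\label{app:two}

\begin{proof}
Let $W_1$ and $W_2$ be the two treatment noise matrices. In Step~2 above, write
$\Yt_1\circ\Yt_2=G+N$ with
\[
G=A\circ A+(A-\bar A)\circ(W_1+W_2)
\quad\text{and}\quad
N=\bar A\circ(W_1+W_2)+W_1\circ W_2 .
\]
The entries of $W_1+W_2$ are bounded by $2L$, so Equation~\eqref{eq:G} holds as
before. The entries of $N$ are centered, with $|N_{ij}|\le3L^2$ and
$\E N_{ij}^2\le2L^2\sigma^2+\sigma^4\le9\sigma^2L^2$. The rest of the proof
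applies with $D=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\begin{proof}
Take $M^\star=J$, so that $r=\mu=1$ and $\lambda=n$. For large $n$,
Equations~\eqref{eq:L} and~\eqref{eq:hyp} then hold with $\sigma^2=L=2$. Fix
disjoint sets $I$ and $I'$ of size $m$. Let $W^{(0)}$ and $R$ be symmetric
matrices of independent uniform signs. Let $B$ be symmetric, with independent
uniform $\pm\beta$ entries on $I\times I^c$ and zeros on $I\times I$ and
$I^c\times I^c$. Define $B'$ in the same way from $I'$, and take all four
matrices independent. Set
\[
Y^{(1)}=M^\star+B+B'+R .
\]
Given $B$, this is an instance of the model with support $I$ and noise $B'+R$.
The noise entries are symmetric about zero, bounded by $2$, and have variance
in $[1,2]$. Moreover $\|\Sigma-J\|=\beta^2\sqrt{mK}\le\sqrt n$, so
Assumption~\ref{as:hom} holds. Given $B'$ instead, the same data form an
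instance with support $I'$.

The two target matrices are at $\ell_1$ distance
$2(K^2-(K-m)^2)=2m(2n-3m)\ge2mn$. So $\Zh$ is always at distance at least $mn$
from one of them. For one of the two, say the target belonging to $I$, this
happens with probability at least $1/2$. By averaging, the same is true
conditionally on some value of $B$.
\end{proof}

\section{Standard Inequalities}\label{app:tools}

The first inequality is due to \citet{BvH16}, and we quote it in the form given
by \citet[Theorem~3.4]{CCFM21}. The second is Bernstein's inequality
\citep[Theorem~1.6]{Tropp12} for $p\times1$ matrices. The third is the
$\sin\Theta$ theorem of \citet{DK70}.

\begin{lemma}\label{lem:norm}
Let $X$ be a symmetric $n\times n$ matrix whose entries on and above the
diagonal are independent, centered and bounded in absolute value by $b$. Let
$v=\max_i\sum_j\E X_{ij}^2$. For a universal constant $c$ and all $u\ge0$,
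\[
\Pr\big(\|X\|\ge4\sqrt v+u\big)\le n\exp(-cu^2/b^2).
\]
\end{lemma}

\begin{lemma}\label{lem:bernstein}
Let $X_1,\dots,X_k$ be independent centered random vectors in $\R^p$ with
$\|X_j\|_2\le b$ and $\sum_j\E\|X_j\|_2^2\le v$. For all $u\ge0$,
\[
\Pr\Big(\Big\|\sum_jX_j\Big\|_2\ge u\Big)
\le(p+1)\exp\Big(-\frac{u^2/2}{v+bu/3}\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:dk}
Let $P$ and $P'$ be spectral projectors of equal rank of symmetric matrices $Y$
and $Y'$. Suppose that the eigenvalues of $Y'$ on the range of $P'$ have
modulus at least $a$, and that those of $Y$ on the kernel of $P$ have modulus
at most $b<a$. Then
\[
\|P-P'\|\le\frac{\|(Y-Y')P'\|}{a-b}.
\]
\end{lemma}

\end{document}
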